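\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}

\usepackage{amsthm}
\usepackage{hyperref}
\usepackage[capitalise]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\plog}{p_{\log}}
\newcommand{\oq}{\omega_{\mathrm Q}}
\newcommand{\og}{\omega_{\mathrm G}}
\newcommand{\F}{\mathbb F}
\newcommand{\rt}{\mathrm{root}}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Run}{Run}

\begin{document}

\title{Clifford noise reduction with vanishing overhead}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We propose a noise reduction scheme for Clifford circuits whose qubit and gate overheads both tend to one.
It places random coherent Pauli checks on a binary tree of sub-circuits, applies $\Theta(\log n)$ checks at a time with $O(n)$ gates, and decodes the outcomes instead of restarting.
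We prove that an $n$-qubit Clifford circuit of any size $s$ can be implemented with logical error rate $O(np)$, where $p$ is the physical error rate, using $n+O(\log^2 n)$ qubits and $(1+O(\sqrt{np}))s+O(n)$ operations.
For comparison, the CliNR scheme of Delfosse and Tham needs $snp^2\to0$ and $3n+1$ qubits, and its recursive version reaches $np\to0$ with qubit overhead $O(\log(sp))$ and gate overhead $O((sp)^{3.6})$.
The condition $np\to0$ is necessary for any implementation of a circuit that entangles all its qubits.
It remains sufficient when idle qubits are noisy, with qubit and depth overheads tending to one.
The classical decoder takes polynomial time if $n\le p^{-1+\delta}$ for a fixed $\delta>0$, and quasi-polynomial time in general.
\end{abstract}

\maketitle

\section{Introduction}

Quantum error correction protects long computations by replacing every qubit with part of a code block and every gate with a gadget~\cite{agp}.
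Error mitigation leaves the circuit almost unchanged, but it generally needs a number of shots exponential in the expected number of faults~\cite{cai}.
It is natural to ask how much noise can be removed in a single shot while adding almost nothing to the circuit.

Delfosse and Tham studied this question for an $n$-qubit Clifford circuit of size $s$ with physical error rate $p$~\cite{clinr}.
Their Clifford noise reduction (CliNR) scheme teleports the data through verified resource states.
It uses $3n+1$ qubits and its logical error rate vanishes when $snp^2\to0$, whereas running the circuit directly requires $sp\to0$.
CliNR has since been optimized~\cite{optimized} and applied to logical qubits~\cite{webster}.
The strongest asymptotic result in this line is the recursive CliNR scheme of Brodutch, Baimetov, Tham and Delfosse~\cite{recursive}.
It only needs $np\to0$, but it adds $2n$ qubits per level of recursion and its gate overhead is bounded by a polynomial in $sp$; see \cref{tab}.

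Fault tolerance also reaches the regime $np\to0$.
Every Clifford unitary has a circuit with $O(n^2/\log n)$ gates~\cite{ag}, so a distance-three scheme such as the Steane code~\cite{steane,agp} already gives an error rate $O(np+sp^2)=O(np)$.
The price is seven qubits per data qubit and a gadget for each gate.
High-rate codes achieve constant space overhead even at constant $p$~\cite{gottesman,hanliu}, including for quantum inputs and outputs up to noise at the boundary~\cite{cfg1,cfg2,belzig}.
They too execute the computation through encoded gadgets.
We know of no earlier scheme for which both the qubit and the gate overhead tend to one beyond the regime $sp=O(1)$.

\begin{table}[b]
\caption{Conditions for a vanishing logical error rate, and asymptotic overhead bounds as stated in each reference. The third row is for $sp>2$. The published gate bounds are not claimed to be tight.}
\label{tab}
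\begin{ruledtabular}
\begin{tabular}{lccc}
Scheme & Condition & Qubits & Gates\\
\hline
Direct & $sp\to0$ & $1$ & $1$\\
CliNR~\cite{clinr} & $snp^2\to0$ & $3$ & $2$\\
Recursive~\cite{recursive} & $np\to0$ & $2\lceil\log(sp)\rceil+1$ & $24\lceil(sp)^{3.6}\rceil$\\
This work & $np\to0$ & $1$ & $1$
\end{tabular}
\end{ruledtabular}
\end{table}

In this work we give such a scheme, which we call the \emph{check tree}.
Each gate of the circuit is executed once, on the bare data qubits, and nothing is ever restarted.
We only insert checks between sub-circuits and apply one Pauli correction at the end.

The building block is the coherent Pauli check (CPC)~\cite{roffe,debroy,vdb}.
Van den Berg et al.\ showed that many nested random CPCs bring the logical error rate down to order $np$ after postselection, at an exponential sampling cost~\cite{vdb}.
They suggested using the outcomes to correct errors and left this open.
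Related ways of adding checks to Clifford circuits come from spacetime codes~\cite{spacetime,martiel} and flag gadgets~\cite{anker}.

Three difficulties arise when one tries to correct with CPCs.
First, locating a fault takes about $\log n$ checks, each costing about $n$ gates, which would limit the method to $np\log n\to0$.
We remove the logarithm by sharing gates between checks with the method of four Russians~\cite{russians}, known in circuit synthesis from Ref.~\cite{pmh}.
Second, the checks are noisy, and some sub-circuits suffer more faults than their checks can locate.
We arrange the checks in a tree, as Ref.~\cite{recursive} does with its verification steps, and let each vertex pass its unresolved faults to its ancestors.
Third, the outcomes must be decoded.
We use dynamic programming over the tree, guided by a quantity that obeys the recursion of the parking process~\cite{parking}.
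The analysis combines random hashing~\cite{bdsw} with cluster counting in the style of Refs.~\cite{kovalev,gottesman}.

\Cref{sec:model} fixes the model, which is that of Refs.~\cite{clinr,recursive}.
\Cref{sec:scheme} defines the check tree and bounds its performance in \cref{thm:tree}.
\Cref{sec:threshold} derives our main result, \cref{thm:threshold}, and states the matching lower bound, \cref{thm:converse}.
\Cref{sec:idle} extends the threshold to noisy idle qubits, which the theorems of Refs.~\cite{clinr,recursive} do not cover.
The technical proofs are in the appendices.

\section{Implementation of a circuit}
\label{sec:model}

The allowed operations are preparations of $\ket0$ or $\ket+$, single-qubit unitaries, controlled-Pauli gates between any two qubits, and single-qubit measurements.
The \emph{size} of a circuit counts its operations.
A \emph{Clifford circuit} contains only single-qubit Clifford gates and controlled-Paulis.
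Measured qubits may be reused, and relabelling qubits is free.
Classical computation is noiseless and is counted separately.

Operations fail independently with probability $p$.
A failed measurement reports the wrong bit.
Any other failed operation is followed by a uniformly random non-identity Pauli on its support.
Idle qubits are noiseless, except in \cref{sec:idle}.

An \emph{implementation} of an $n$-qubit Clifford circuit $C$ is a circuit, possibly random and adaptive, that acts as $C$ on every input when no fault occurs.
Its \emph{logical error rate} $\plog$ is the probability, over the faults and its own random choices, that the output carries a non-trivial Pauli error.
The qubit overhead $\oq$ is its number of qubits divided by $n$.
The gate overhead $\og$ is its expected size divided by the size $s$ of $C$.
The \emph{direct implementation} is $C$ itself, for which $\plog\le sp$.

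Logarithms are in base two.
We use one external result.
For $n\ge2$, every $n$-qubit Clifford unitary has an ancilla-free Clifford circuit of size $O(n^2/\log n)$~\cite{ag,pmh}, and even one of depth $O(n/\log n)$~\cite{jiang}, computable in polynomial time.
To \emph{resynthesize} $C$ is to replace it with such a circuit whenever this makes it smaller.
Doing so can only lower the overhead relative to the original circuit.

\section{The check tree}
\label{sec:scheme}

Fix $n\ge4$ and put $k=\lfloor\frac12\log n\rfloor$.
For a list $P=(P_1,\dots,P_r)$ of Hermitian $n$-qubit Paulis and $x\in\F_2^r$, write $P^x=P_1^{x_1}\cdots P_r^{x_r}$ and
\begin{equation}
\Lambda(P)=\sum_{x\in\F_2^r}\ket x\bra x\otimes P^x .
\end{equation}
This unitary acts on $r$ \emph{check qubits} and $n$ \emph{data qubits}.
The obvious circuit for it has up to $rn$ gates.
The following lemma, proven in \cref{app:batch}, saves a factor of order $\log n$.

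\begin{lemma}
\label{lem:batch}
Both $\Lambda(P)$ and its inverse have Clifford circuits with no additional qubits and at most $5n\lceil r/k\rceil+r(r+1)/2$ gates.
\end{lemma}

Let $C$ be an $n$-qubit Clifford circuit of size $s$, let $r\ge1$, and let $t\ge8$ be a power of two.
Cut $C$ into $t$ consecutive sub-circuits of size at most $s_0=\lceil s/t\rceil$, and attach them in order to the leaves of a complete binary tree.
For a vertex $v$, let $C_v$ be the concatenation of the sub-circuits below $v$, and let $U_v$ be its unitary.

We define a procedure $\Run(v)$.
At a leaf, it applies $C_v$.
At an inner vertex with children $v'$ and $v''$, it proceeds as follows.
\begin{enumerate}
\item Prepare $r$ check qubits in the state $\ket+$.
\item Draw $P_1,\dots,P_r$ independently and uniformly from $\{I,X,Y,Z\}^{\otimes n}$, and apply $\Lambda(P)$.
\item Execute $\Run(v')$ and then $\Run(v'')$.
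\item Apply $\Lambda(Q)^\dagger$, where $Q_i=U_vP_iU_v^\dagger$.
\item Measure the check qubits in the $X$ basis, obtaining $\sigma_v\in\F_2^r$.
\end{enumerate}
The circuit $\CT_{t,r}(C)$ consists of $\Run(\rt)$ followed by a Pauli correction, which the decoder of \cref{app:tree} computes from the outcomes $\sigma_v$.
By \cref{lem:batch}, steps 1, 2, 4 and 5 at one vertex contain at most
\begin{equation}
\label{eq:L}
L=10n\lceil r/k\rceil+r^2+4r
\end{equation}
operations, counting an $X$ measurement as two.

The outcome $\sigma_v$ is a random hash of the error created during step 3, which includes the errors created by the checks below $v$.
Two fault patterns can therefore be confused only if they fool a connected set of vertices containing the root.
We will show that this requires a number of faults proportional to the size of the set.
The failure probability is then dominated by faults in the top few vertices, however large the tree is.

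\begin{theorem}
\label{thm:tree}
Let $M=\max(L,s_0)$ and $\theta=24^4Mp$.
If $\theta\le1$ and $r\ge8\log(32tM)$, then $\CT_{t,r}(C)$ implements $C$ with
\begin{equation}
\label{eq:plog}
\plog\le8Lp+\theta^2 .
\end{equation}
It uses $n+r\log t$ qubits and at most $s+tL$ operations in every run.
The decoder takes time $tM^{O(y)}$, where
\begin{equation}
\label{eq:y}
y=8+\left\lceil\frac{4\log(2t)}{\log(1/(Mp))}\right\rceil .
\end{equation}
\end{theorem}

The proof is given in \cref{app:tree}.
Unlike the corresponding bound for CliNR, \cref{eq:plog} has no factor $t$.

\section{The $np$ threshold}
\label{sec:threshold}

We now choose $t$ and $r$.
In statements about families of circuits, $n$, $s$ and $p$ all depend on an index that we leave implicit.

\begin{theorem}[$np$ threshold]
\label{thm:threshold}
There are constants $c_0,c>0$ such that, if $np\le c_0$, every $n$-qubit Clifford circuit of size $s$ has an implementation with $\plog\le c\,np$ that uses at most $n+c\log^2n$ qubits and at most
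\begin{equation}
\left(1+c\sqrt{np}\right)s+cn
\end{equation}
operations.
Moreover, every family of Clifford circuits with $np\to0$ can be implemented with $\plog\to0$, $\oq\to1$ and $\limsup\og\le1$.
\end{theorem}

\begin{proof}
Write $\eta=np$ and resynthesize $C$.
If $n$ is below a fixed constant, then $s=O(1)$ and the direct implementation proves the first claim.
We may therefore take $n$ large, so that $s\le n^2$.

Let $t$ be the smallest power of two that is at least $\max(8,s\sqrt\eta/n)$, and let
\begin{equation}
\label{eq:r}
r=\lceil24\log n\rceil+48 .
\end{equation}
Then $t\le8+2s\sqrt\eta/n$ and $t\le2n$.
Also $s_0\le2n/\sqrt\eta$ and $s_0\le n^2$.
Since $r/k=O(1)$, \cref{eq:L} gives $L=O(n)$.
Hence $M\le n^2$ for large $n$, and
\begin{equation}
8\log(32tM)\le8\log(64n^3)\le r .
\end{equation}
Finally $Mp=O(\sqrt\eta)$, so $\theta\le1$ when $c_0$ is small enough.
\Cref{thm:tree} now gives $\plog=O(\eta)$, with $n+O(\log^2n)$ qubits and $s+O(n+s\sqrt\eta)$ operations.

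For the second claim, suppose $\eta\to0$.
When the resynthesized circuit has $s\le n/\sqrt\eta$, use the direct implementation, for which $\plog\le\sqrt\eta$.
Otherwise use the first claim.
In that case $n<s\sqrt\eta$, so $\og\le1+2c\sqrt\eta$.
Furthermore $n/\sqrt\eta<s=O(n^2)$ forces $n=\Omega(\eta^{-1/2})$, so $\oq\le1+c\log^2(n)/n\to1$.
\end{proof}

In particular, arbitrary Clifford unitaries can be implemented on $n=o(1/p)$ qubits with both overheads tending to one.
The corresponding range in Ref.~\cite{clinr} is $n=O(p^{-2/3})$.

With the parameters of the proof, $t\le8+2sp/\sqrt{np}$ and $Mp=O(\sqrt{np})$.
By \cref{eq:y}, the decoding time is $n^{O(y)}$ with
\begin{equation}
y=O\!\left(1+\frac{\log(1+sp)}{\log(1/(np))}\right).
\end{equation}
This is polynomial whenever $sp\le(np)^{-a}$ for a constant $a$.
That covers the entire regime $snp^2\to0$ of CliNR.
Since $sp\le n$ after resynthesis, it also covers all circuits with $n\le p^{-1+\delta}$ for fixed $\delta>0$.
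In the worst case the time is $n^{O(\log n)}$.

The scheme also applies to the non-Clifford circuits envisioned in Ref.~\cite{clinr}.
For these, we count a failure whenever some block or layer ends with a non-trivial error.

\begin{corollary}[Layered circuits]
Take a family of $n$-qubit circuits made of $\ell$ Clifford blocks, each followed by one layer of arbitrary single-qubit gates.
If $\ell np\to0$, they can be implemented with vanishing failure probability, $\oq\to1$ and $\limsup\og\le1$.
\end{corollary}

\begin{proof}
Let $\varepsilon=\ell np$ and resynthesize each block.
Run the single-qubit layers and the blocks of size at most $n/\sqrt\varepsilon$ directly.
Together they fail with probability at most $\varepsilon+\sqrt\varepsilon$.
Apply \cref{thm:threshold} to the other blocks.
These fail with total probability at most $c\varepsilon$, and each grows by a factor of at most $1+2c\sqrt\varepsilon$.
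If there is such a block, then $n=\Omega(\varepsilon^{-1/2})$, which gives $\oq\to1$.
\end{proof}

It is well known that noise on unencoded inputs and outputs cannot be removed~\cite{cfg1}, and Ref.~\cite{recursive} notes that this makes $np\to0$ necessary for CliNR.
The next statement is a quantitative version for all implementations.
Say that a Clifford unitary $U$ \emph{entangles} input $i$ if $UX_iU^\dagger$ or $UZ_iU^\dagger$ has weight at least two.
To cover implementations with non-Clifford gates, we read $\plog$ here as one minus the entanglement fidelity with $U$.
This agrees with \cref{sec:model} when the output error is a Pauli.

\begin{theorem}[Converse]
\label{thm:converse}
Let $p\le3/4$ and suppose that $U$ entangles $q$ of its inputs.
Every implementation of $U$, with any number of qubits and operations, satisfies
\begin{equation}
\plog\ge\tfrac12\left(1-(1-p)^{q/2}\right).
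\end{equation}
\end{theorem}

The proof is in \cref{app:converse}.
For $q=\Omega(n)$, the logical error rate in \cref{thm:threshold} is thus optimal up to a constant factor, and a vanishing logical error rate is possible if and only if $np\to0$.

\section{Idle noise}
\label{sec:idle}

In this section a circuit is a sequence of time steps, and its \emph{depth} $D$ is their number.
In each step a qubit takes part in at most one operation.
A qubit that takes part in none undergoes a noisy identity gate with error rate $p$.
Classical processing takes no time steps.
The bound for the direct implementation becomes $\plog\le nDp$, and \cref{thm:converse} still applies.

Two new problems appear.
The data qubits wait while the checks are applied, and the check qubits wait while the sub-circuits run.
We solve the first by parallelizing the checks with $o(n)$ work qubits.
The second is harmless: a vertex has $O(\log n)$ check qubits, and after resynthesis they wait for only $O(n/\log n)$ steps.

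\begin{theorem}[$np$ threshold with idle noise]
\label{thm:idle}
With idle noise, every family of $n$-qubit Clifford circuits of depth $D$ with $np\to0$ can be implemented with $\plog\to0$, using $(1+o(1))n$ qubits and depth at most $(1+o(1))D$.
\end{theorem}

The proof is in \cref{app:idle}.
The decoder is called only once, after the last measurement, so its running time delays nothing if the final correction is tracked in software.

\section{Conclusion}

We have shown that the noise of a Clifford circuit can be reduced to the order of the unavoidable noise on its inputs, at a relative cost that vanishes in both qubits and gates.
The scheme needs no restart, and its threshold survives idle noise.

These results are asymptotic.
The constants in \cref{thm:tree} are large and have not been optimized.
We have not simulated the scheme, and we do not claim that it outperforms CliNR on current devices.
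It also requires a decoder, which CliNR does not.
Whether overheads tending to one are compatible with polynomial-time decoding when $np$ tends to zero very slowly remains open.
So does the case of limited connectivity.

\appendix

\section{Batched checks}
\label{app:batch}

\begin{proof}[Proof of \cref{lem:batch}]
Write $P_j=i^{c_j}X^{\alpha_j}Z^{\beta_j}$ with $\alpha_j,\beta_j\in\F_2^n$.
Moving all $Z$ factors to the right gives
\begin{align}
P^x&=\varphi(x)\,X^{\sum_jx_j\alpha_j}\,Z^{\sum_jx_j\beta_j},\\
\varphi(x)&=\prod_ji^{c_jx_j}\prod_{j<l}(-1)^{x_jx_l\,\beta_j\cdot\alpha_l}.
\end{align}
The phase $\varphi$ is applied to the check qubits with at most $r$ single-qubit Clifford gates and $r(r-1)/2$ $CZ$ gates.

To apply the controlled $Z^{\sum_jx_j\beta_j}$, split the check qubits into $\lceil r/k\rceil$ groups of size at most $k$, and treat one group $J$ at a time.
The \emph{pattern} of data qubit $a$ is the list of the $a$th bits of $\beta_j$ for $j\in J$.
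There are at most $2^k$ patterns.
For each pattern that occurs, choose a representative qubit and apply a CNOT onto it from every other qubit with that pattern.
The representative now holds the parity of its class.
Apply a $CZ$ between each representative and each check qubit $j\in J$ at which its pattern is $1$, and then undo the CNOTs.
This applies $Z^{\sum_{j\in J}x_j\beta_j}$ with at most $2n+k2^k$ gates.

The controlled $X^{\sum_jx_j\alpha_j}$ is applied afterwards in the same way.
The CNOTs within each class are reversed, and each $CZ$ becomes a CNOT controlled on the check qubit.
The total cost per group is at most $4n+2k2^k\le4n+4^k\le5n$.
Reversing the circuit and inverting its gates gives $\Lambda(P)^\dagger$.
\end{proof}

\section{Bound on the performance of the check tree}
\label{app:tree}

This appendix proves \cref{thm:tree}, whose hypotheses we assume throughout.
We first express the outcomes as linear functions of the faults.
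We then show that random checks leave no sparse fault pattern hidden, and finally we define and analyze the decoder.

\subsection{Fault propagation}

A \emph{location} is a place where a fault can occur.
A leaf \emph{owns} the gates of its sub-circuit, and an inner vertex owns the operations of its steps 1, 2, 4 and 5.
Each vertex owns at most $M$ locations, and each inner vertex at most $L$.

Give the locations of each vertex distinct labels in $\{1,\dots,M\}$.
Encode the fault at a location by an element of $\F_2^4$: a two-qubit Pauli uses four bits, a single-qubit Pauli two, and a measurement flip one.
Unused bits and unused labels have no effect on the circuit.
A \emph{configuration} is a family $F=(F_v)_v$ with $F_v\in(\F_2^4)^M$.
Configurations form a vector space that does not depend on the checks.
The weight $|F|$ is the number of non-zero entries in $\F_2^4$.
For a set $K$ of vertices, $F_K$ is the configuration equal to $F$ on $K$ and to zero elsewhere.

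Let $W_v$ be the unitary of the part of $C$ that runs from its beginning to the end of $C_v$.
We represent a Pauli error $E$ on the data at the end of $C_v$ by the vector in $\F_2^{2n}$ of $W_v^\dagger EW_v$, ignoring phases.
This vector does not change when $E$ is propagated through later gates of $C$.

For an inner vertex $v$, let $H_v:\F_2^{2n}\to\F_2^r$ send the vector representing $E$ to the bits that indicate whether $E$ anticommutes with $Q_1,\dots,Q_r$.
Conjugation by a Clifford unitary permutes the Paulis up to sign.
Therefore the maps $H_v$ are independent and uniformly random linear maps.

\begin{lemma}
\label{lem:prop}
There are linear maps $a_v$ and $b_v$, depending only on $C$ and on the checks drawn at $v$, with the following property.
Define $e_v(F)=a_v(F_v)$ at a leaf, and at an inner vertex define
\begin{align}
e_v(F)&=e_{v'}(F)+e_{v''}(F)+a_v(F_v),\label{eq:e}\\
\sigma_v(F)&=H_v\big(e_{v'}(F)+e_{v''}(F)\big)+b_v(F_v).\label{eq:sigma}
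\end{align}
Under the faults $F$ and on any input, $\Run(v)$ applies $U_v$ followed by the error $e_v(F)$.
It returns the outcome $\sigma_u(F)$ at each inner vertex $u$ of the subtree of $v$.
\end{lemma}

\begin{proof}
At a leaf, propagate the faults to the end of the sub-circuit.
At an inner vertex, induction shows that step 3 acts on the data as $EU_v$, where $E$ is represented by $e=e_{v'}(F)+e_{v''}(F)$.
It also shows that the outcomes within step 3 do not depend on the state entering that step.

If $F_v=0$, steps 2 to 4 act as
\begin{equation}
\sum_x\ket x\bra x\otimes(Q^x)^\dagger EU_vP^x=Z^{H_ve}\otimes EU_v ,
\end{equation}
because $U_vP^x=Q^xU_v$.
The check qubits therefore end in the state $Z^{H_ve}\ket+^{\otimes r}$ and the outcome is $H_ve$.

For general $F_v$, propagate each fault owned by $v$ to the measurements of step 5.
Passing through $E$ changes only a sign, so the result depends only on $C$, the checks at $v$ and $F_v$, and it is linear in $F_v$.
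Its action on the data defines $a_v(F_v)$, and the outcomes that it flips define $b_v(F_v)$.
\end{proof}

The rest of the error analysis uses only this lemma, the bounds $L$ and $M$ on the numbers of locations, the inequality $L>n$, and the fact that the final correction has at most $n$ locations.

\subsection{Hidden configurations}

A \emph{cluster at $v$} is a connected set of vertices that contains $v$ and lies in the subtree of $v$.
The number of clusters at $v$ with $m$ vertices is at most the $m$th Catalan number, hence at most $4^m$.

Let $K$ be a cluster with $m$ vertices and let $w\ge0$ be real.
We have $\binom{mM}{j}\le M^jm^j/j!$ and $\sum_jm^j/j!\le3^m$.
It follows that
\begin{equation}
\label{eq:count}
\#\{\Delta:\Delta=\Delta_K,\ |\Delta|\le w\}\le3^m(15M)^w .
\end{equation}
For any fixed checks, a union bound over sets of $\lceil w\rceil$ locations shows that the actual faults $F$ satisfy
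\begin{equation}
\label{eq:tail}
\Pr\big[|F_K|\ge w\big]\le3^m(Mp)^w .
\end{equation}

A configuration $\Delta=\Delta_K$ is \emph{hidden in $K$} if $e_u(\Delta)\ne0$ for all $u\in K$ and $\sigma_u(\Delta)=0$ for all inner $u\in K$.
The checks are \emph{good} if, for every cluster $K$ at every vertex, all configurations hidden in $K$ have weight greater than $3|K|/4$.

\begin{lemma}
\label{lem:good}
The checks are good with probability at least $1-1/(2tM)$.
\end{lemma}

\begin{proof}
Fix a cluster $K$ with $m$ vertices and a configuration $\Delta=\Delta_K$ of weight at most $3m/4$.
The set $A=\{u\in K:\Delta_u=0\}$ has at least $m/4$ elements.
Condition on the checks at all vertices outside $A$.
Since $a_u(0)=0$ for $u\in A$, \cref{eq:e} shows that this determines every $e_u(\Delta)$.

If $e_u(\Delta)=0$ for some $u\in K$, then $\Delta$ is not hidden.
Otherwise $A$ contains no leaf, and for $u\in A$ \cref{eq:sigma} reads $\sigma_u(\Delta)=H_ue_u(\Delta)$ with $e_u(\Delta)$ fixed and non-zero.
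These outcomes are independent and uniform.
Hence $\Delta$ is hidden with probability at most $2^{-rm/4}$.

The tree has fewer than $2t$ vertices.
By \cref{eq:count}, the checks fail to be good with probability at most $2t\sum_{m\ge1}\rho^m$, where
\begin{equation}
\rho=12(15M)^{3/4}2^{-r/4}\le\frac{96M}{(32tM)^2}\le\frac1{8t^2M}.
\end{equation}
This sum is at most $4t\rho\le1/(2tM)$.
\end{proof}

\subsection{The decoder}

The \emph{load} of a configuration $G$ at $v$ is
\begin{equation}
\lambda_v(G)=\max\Big(0,\ \max_K\big(4|G_K|-|K|\big)\Big),
\end{equation}
where $K$ ranges over the clusters at $v$.
Such a cluster consists of $v$ and, for each child, either nothing or a cluster at that child.
Therefore
\begin{equation}
\label{eq:load}
\lambda_v(G)=\max\big(0,\ 4|G_v|-1+\lambda_{v'}(G)+\lambda_{v''}(G)\big),
\end{equation}
without the last two terms at a leaf.

Let $y$ be as in \cref{eq:y}.
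Call $G$ \emph{admissible at $v$} if, throughout the subtree of $v$, it reproduces the observed outcomes and has load at most $y$.
Define the list
\begin{equation}
\mathcal L_v=\big\{(e_v(G),\lambda_v(G)):G\text{ admissible at }v\big\}.
\end{equation}
\Cref{eq:e,eq:sigma,eq:load} involve the children only through these pairs.
Hence $\mathcal L_v$ is obtained by enumerating an entry of each child's list and a value of $G_v$ of weight at most $(y+1)/4$.
A combination is kept if it gives the observed $\sigma_v$ and a load of at most $y$.
At a leaf, we enumerate $G_v$ alone.

The decoder works as follows.
If all outcomes are zero, it returns $0$.
Otherwise it computes the lists from the leaves upward, and it gives up if one of them has more than
\begin{equation}
B=(y+1)\,12^{2y}(15M)^{3y/2}
\end{equation}
entries.
It returns any $e$ with $(e,0)\in\mathcal L_{\rt}$, and it gives up if there is none.
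The correction is the Pauli represented by the returned vector, or the identity if the decoder gives up.
Since $B=M^{O(y)}$ and $n,r\le M$, the running time is $tM^{O(y)}$.

\begin{lemma}
\label{lem:decode}
Suppose that the checks are good and that the actual faults $F$ satisfy $\lambda_{\rt}(F)=0$ and $\lambda_v(F)\le y$ for all $v$.
Then the decoder returns $e_{\rt}(F)$.
\end{lemma}

\begin{proof}
The configuration $F$ is admissible at every vertex.
Let $G$ be admissible at $v$ with $e_v(G)\ne e_v(F)$, and put $\Delta=F+G$.
By linearity, $\sigma_u(\Delta)=0$ at all inner vertices $u$ of the subtree of $v$.

Let $K$ be the largest cluster at $v$ on which $e_u(\Delta)\ne0$.
If $u\notin K$ is a child of a vertex of $K$, then $e_u(\Delta)=0$ by maximality.
Also $e_u(\Delta_K)=0$, because the subtree of $u$ does not meet $K$.
Induction from the bottom of $K$, using \cref{eq:e,eq:sigma}, then gives $e_u(\Delta_K)=e_u(\Delta)$ for all $u\in K$ and $\sigma_u(\Delta_K)=0$ for all inner $u\in K$.
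Thus $\Delta_K$ is hidden in $K$.
Since the checks are good,
\begin{align}
3|K|<4|\Delta_K|&\le4|F_K|+4|G_K|\nonumber\\
&\le2|K|+\lambda_v(F)+\lambda_v(G).\label{eq:key}
\end{align}

Both loads are at most $y$, so \cref{eq:key} gives $|K|<2y$ and then $|\Delta_K|<3y/2$.
Moreover $e_v(G)=e_v(F)+e_v(\Delta_K)$.
By \cref{eq:count}, the number of vectors that appear in $\mathcal L_v$, including $e_v(F)$, is at most
\begin{equation}
1+\sum_{m=1}^{2y-1}12^m(15M)^{3y/2}\le12^{2y}(15M)^{3y/2}.
\end{equation}
The load takes at most $y+1$ values, so no list has more than $B$ entries.

At the root, \cref{eq:key} is impossible if $\lambda_{\rt}(G)=0$.
Hence $(e_{\rt}(F),0)$ is the only entry of $\mathcal L_{\rt}$ with load zero.
If all outcomes are zero, then $G=0$ is admissible with load zero, so $e_{\rt}(F)=0$ and the decoder is again correct.
\end{proof}

\begin{proof}[Proof of \cref{thm:tree}]
Without faults, all outcomes are zero and the circuit acts as $C$, by \cref{lem:prop}.
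Only the check qubits along one path from the root are in use at any time, which gives $n+r\log t$ qubits.
The number of operations is at most $s+(t-1)L+n\le s+tL$.
The decoding time was bounded above.

By \cref{lem:decode}, a logical error requires one of four events.

(1) The checks are not good and $F\ne0$.
For any fixed checks, $\Pr[F\ne0]\le2tMp$.
By \cref{lem:good}, this event has probability at most $p$.

(2) The load at the root is positive.
Then some cluster $K$ at the root, with $m$ vertices, has $|F_K|\ge w$, where $w=\lfloor m/4\rfloor+1$.
If $m\le3$, there is a fault in the top three levels of the tree.
These contain seven vertices, all inner because $t\ge8$, so this has probability at most $7Lp$.
If $m\ge4$, then $w\ge2$ and $4w\ge m$, so
\begin{equation}
(Mp)^w=\theta^w24^{-4w}\le\theta^2\,24^{-m}.
\end{equation}
By \cref{eq:tail}, these clusters contribute at most $\sum_{m\ge4}12^m\theta^2\,24^{-m}=\theta^2/8$.

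(3) The load exceeds $y$ at some vertex.
Then some cluster with $m$ vertices has $|F_K|\ge(m+y)/4$.
Using \cref{eq:tail} and $(Mp)^{1/4}\le1/24$, the probability is at most
\begin{equation}
2t\sum_{m\ge1}12^m(Mp)^{(m+y)/4}\le2t(Mp)^{y/4}.
\end{equation}
By \cref{eq:y}, this is at most $(Mp)^2\le\theta^2/2$.

(4) The final correction is faulty.
This has probability at most $np$.

The sum of the four bounds is at most $(7L+n+1)p+\theta^2\le8Lp+\theta^2$.
\end{proof}

\section{Proof of \cref{thm:converse}}
\label{app:converse}

\begin{proof}
Let each input qubit $i$ start in a Bell state with a noiseless reference qubit $R_i$, and let $\ket{\Phi_U}$ be the ideal output.
The entanglement fidelity is the overlap of the actual output with $\ket{\Phi_U}$.

The noise after a unitary gate can be described as follows.
With probability $4p/3$ for one qubit, or $16p/15$ for two, the support of the gate is replaced by the maximally mixed state, and otherwise nothing happens.
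In the first case we say that the gate is \emph{erased}.
A \emph{history} records the classical random choices, the true and reported measurement outcomes, and the erased gates.
Fix a history and an input $i$ that $U$ entangles.
The conditional overlap is at most $1/2$ in each of two cases.

(1) The first operation on qubit $i$ is a measurement, a preparation or an erased gate, or qubit $i$ is never acted on and is discarded.
Then $R_i$ ends in a product state with the outputs and the other references.
Since $R_i$ is maximally mixed in $\ket{\Phi_U}$, the overlap is at most $1/2$.

(2) Qubit $i$ is never acted on and serves as output $j$.
Then $R_i$ and output $j$ are in a pure state.
The stabilizers of $\ket{\Phi_U}$ supported on this pair correspond to the Paulis $P$ on input $i$ for which $UPU^\dagger$ is supported on $j$.
Because $U$ entangles $i$, they form a group of order at most two.
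The reduced state of $\ket{\Phi_U}$ on the pair therefore has eigenvalues at most $1/2$.
Fidelity cannot decrease under a partial trace, so the overlap is at most $1/2$.

In every remaining history, each of the $q$ entangled inputs is first acted on by a unitary gate that is not erased.
Consider, in time order, the gates that are the first operation on one of these inputs.
Each serves at most two inputs, so there must be at least $\lceil q/2\rceil$ of them, and none may be erased.
Whatever happened earlier, each is erased with probability at least $p$.
The remaining histories thus have total probability at most $(1-p)^{q/2}$, which proves the bound.
\end{proof}

\section{Proof of \cref{thm:idle}}
\label{app:idle}

We use the standard parallelization of Clifford circuits by gate teleportation~\cite{gc,rbb}.

\begin{lemma}
\label{lem:parallel}
A Clifford circuit with at most $g$ gates can be executed in seven time steps with $4g$ reusable work qubits, up to relabelling.
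The faults in these steps are equivalent to a Pauli error at the end that depends linearly on the faults and not on the measurement outcomes.
\end{lemma}

\begin{proof}
For each gate and each qubit in its support, prepare a Bell pair, which takes two steps.
Call its halves the entry and the exit.
In the third step, apply every gate to its exits.

Along each wire of the circuit, pair the input qubit with the first entry, and pair each exit with the next entry.
The last exit is left unpaired and becomes the output.
These pairs are disjoint, so all of them can be measured in the Bell basis in three further steps.

Each Bell measurement teleports a wire into the next gate, up to a Pauli that is linear in the outcome.
Propagating these Paulis to the end gives one correction, which is applied in the seventh step.
A Pauli fault, or a flipped outcome, changes the output Pauli and the outcomes linearly, which proves the second claim.
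\end{proof}

\begin{proof}[Proof of \cref{thm:idle}]
Let $\eta=np$.
After resynthesis for depth, $D=O(n/\log n)$ for $n\ge2$, and $D\le1$ for $n=1$.
If $D\le\eta^{-1/2}$, the direct implementation has $\plog\le\sqrt\eta$.
Assume from now on that $D>\eta^{-1/2}$, so that $n\to\infty$.

Let $t$ be the smallest power of two that is at least $\max(8,D\sqrt\eta)$, so that $t\le8D\sqrt\eta$.
Assign to each leaf at most $\lceil\eta^{-1/2}\rceil$ consecutive time steps of $C$.
Take $r$ as in \cref{eq:r}, so that $L=O(n)$, and put $\kappa=\lceil\eta^{-1/4}\rceil$.

At each inner vertex, cut each of steps 2 and 4 into exactly $\kappa$ slices of at most $\lceil L/\kappa\rceil$ gates.
Execute each slice in exactly seven time steps by \cref{lem:parallel}.
Steps 1 and 5 take three time steps together.
Each inner vertex thus adds $14\kappa+3$ time steps, on a schedule that does not depend on the checks.
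Including the final correction, the depth is
\begin{equation}
D'\le D+t(14\kappa+3)=\big(1+O(\eta^{1/4})\big)D .
\end{equation}
All slices share the same work qubits, so the number of qubits is at most
\begin{equation}
n+r\log t+4\lceil L/\kappa\rceil=\big(1+O(\eta^{1/4})\big)n+O(\log^2n).
\end{equation}

It remains to assign the locations, now including idle ones.
A leaf owns the locations on the data during its time steps.
An inner vertex owns the locations on the data and work qubits during the time steps that it adds.
It also owns all locations on its own check qubits, from their preparation to their measurement.
Noise on qubits that are not in use has no effect, since they are prepared again before their next use.

By \cref{lem:parallel}, the faults within a slice amount to a Pauli error at the end of that slice.
The idle faults on the check qubits during step 3 amount to a Pauli error just before step 4.
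Both depend linearly on the faults, and neither involves the checks of another vertex.
Hence \cref{lem:prop} holds with the same proof.

An inner vertex owns at most
\begin{equation}
L'=(14\kappa+3)\big(n+r+4\lceil L/\kappa\rceil\big)+rD'=O(\kappa n)
\end{equation}
locations, because $rD'=O(D\log n)=O(n)$.
Every vertex owns at most
\begin{equation}
M'=\max\big(L',\,n\lceil\eta^{-1/2}\rceil\big)=O(n/\sqrt\eta)
\end{equation}
locations.
Since $\eta^{-1/2}<D=O(n/\log n)$, we have $M'\le n^2$ and $t\le2n$ for large $n$, and so $r\ge8\log(32tM')$.
Also $M'p=O(\sqrt\eta)\to0$.
The analysis of \cref{app:tree} therefore applies with $L'$ and $M'$ in place of $L$ and $M$, and it gives
\begin{equation}
\plog\le8L'p+(24^4M'p)^2=O(\eta^{3/4})\to0 .\qedhere
\end{equation}
\end{proof}

\end{document}
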